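\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Exact Separation of Cartoon and Texture]{Calibrated Edges and\\ Exact Separation of Cartoon and Texture}
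\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex minimization splits images into cartoon and texture remarkably well. For images on a continuous domain, however, the known guarantees are approximate or asymptotic, and they do not locate the boundary beyond which separation is impossible.

We prove that separation can be \emph{exact}, and we determine this boundary up to constant factors. The method penalizes the total variation of the cartoon and a weighted $\ell_1$ norm of the Gabor coefficients of the texture. Suppose that a piecewise constant cartoon has edge length $L$ and turning $K$ per window, and that the texture has no local frequencies below $R$ and at most $M$ in each disc of radius $R$. If $M(K+LR)$ is at most a small multiple of $R^2$, both parts are recovered without error, whatever their amplitudes. Beyond a large multiple of $R^2$, no method is stable. This answers Kutyniok's question of how periodization makes a cartoon separable from a single cartoon. For curved edges the admissible $M$ increases from order $R$ to order $R^{3/2}$, which is sharp for the method. We also obtain the optimal error for all cartoons of bounded variation, and separate smoothly warped textures to all orders.
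\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A photograph of letters printed on woven fabric shows two things at the same place: large shapes bounded by edges, and a fine repeating pattern. Recovering this \emph{cartoon} and this \emph{texture} from their sum is a central problem of mathematical imaging. Meyer \cite{Mey} proposed to solve it by minimizing the total variation of one part plus a weak norm of the other. Starck, Elad, and Donoho \cite{SED} proposed to exploit sparsity in curvelets and local cosines, aided by a total variation term.

The theory of the sparsity approach begins with Kutyniok \cite{Kut}, who built on the cluster coherence of \cite{DK}. She showed that curvelet--Gabor $\ell_1$ minimization has a relative error in the $j$th subband which tends to zero as $j\to\infty$, for textures whose energy is matched to that of the cartoon. Inpainting and further components were added in \cite{DLK,Do}, again in an asymptotic regime. For models of Meyer's type, Gilles and Meyer \cite{GM} bounded the error in terms of the frequency of the texture.

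Three basic questions remain. Can an image be separated \emph{without any error}, as sparse vectors can? How complex may the two parts be before separation becomes impossible? The third was posed in \cite{Kut}: a periodic array of small cartoons is perceived as a texture, so how does periodization make it separable from a single cartoon? We answer all three questions, using a program which takes its cartoon penalty from the first approach and its texture penalty from the second.

Throughout, the image domain $X$ is either $\RR^2$ or a torus $\RR^2/N\ZZ^2$, $N\in\mathbb N$. Objects on the torus are identified with periodic objects on $\RR^2$. Balls and pairings with Schwartz functions always refer to $\RR^2$, while norms, total variations, and sums over a spatial index extend over one period. The space $BV(X)$ consists of the real $u\in L^1(X)$ with $\TV(u)=|Du|(X)<\infty$; see \cite{AFP} for its standard properties. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\hat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}dx$. Constants called absolute, and those implied by $\lesssim$, depend only on the window $g$ fixed below.

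\subsection{Model of Cartoon Part}

For $\cC\in BV(X)$ let $\Gamma=\supp D\cC$ be its edge set, and put $\Gamma(t)=\{x:\dist(x,\Gamma)<t\}$. Write $D\cC=\nu|D\cC|$, where the unit normal $\nu$ is defined on a Borel set $\Gamma^*\subseteq\Gamma$ carrying $|D\cC|$. Let $\osc(y,r)$ be the diameter of $\nu(\Gamma^*\cap B(y,r))$, taken to be $0$ if this set is empty.

\begin{definition}
The \emph{edge length} and the \emph{turning} of $\cC$ are
\[
L=\sup_x\mathcal H^1(\Gamma\cap B(x,1)),\qquad
K=\sup_x\sup_{0<r\le1}\frac1{r^2}\int_{B(x,1)}\osc(y,r)\,dy .
\]
If both are finite, $\cC$ is a \emph{piecewise constant cartoon}.
\end{definition}

Along a single edge, $K$ measures total curvature, with corners counted by their angles. It also registers junctions and nearby edges of different orientation. Neither $L$ nor $K$ depends on the sizes of the jumps.

\begin{example}
Call $\cC$ \emph{regular} if $\Gamma$ is a finite union of compact simple regular $C^2$ arcs which meet only at end points, and leave these in different directions. For small $r$, $\osc(\cdot,r)$ then vanishes off $\Gamma(r)$ and is $O(r)$ except within distance $O(r)$ of the end points. Hence $L$ and $K$ are finite. Corners, junctions, and crossings are all allowed. We call a regular cartoon \emph{curved} if the curvature of its arcs never vanishes.
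\end{example}

The piecewise $C^2$ cartoons of \cite{Kut}, and indeed all of $BV(X)$, are covered by Theorem \ref{theo:stable}.

\subsection{Model of Texture Part}

We use the Gabor frame of \cite{Kut}, with the window size as our unit of length. Let $\hat g\in C^\infty(\RR^2)$ be supported in $[-1,1]^2$ with $\sum_{n\in\ZZ^2}|\hat g(\xi+n)|^2=1$, and set
\[
g_{m,n}(x)=g(x-\tfrac m2)e^{2\pi i n\cdot x},\qquad m,n\in\ZZ^2 .
\]
This is a tight frame with bound $4$, so that $v=\frac14\sum_{m,n\in\ZZ^2}\ip{v}{g_{m,n}}g_{m,n}$ for every tempered distribution $v$. For an index set $\Lambda$, periodic in $m$ if $X$ is a torus, define
\[
\norm{v}_\Lambda=\sum_{(m,n)\in\Lambda}\frac{|\ip{v}{g_{m,n}}|}{\jb n},\qquad \norm{v}_*=\norm{v}_{\ZZ^2\times\ZZ^2}.
\]

\begin{definition}
Let $M\in\mathbb N$ and $R\ge1$. The set $\Lambda$ is \emph{$(M,R)$-sparse} if each section $\Lambda_m=\{n:(m,n)\in\Lambda\}$ has no point in $B(0,R)$ and at most $M$ points in every disc of radius $R$. An \emph{$(M,R)$-texture} is a real tempered distribution on $X$ whose Gabor coefficients vanish outside some $(M,R)$-sparse set.
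\end{definition}

The active frequencies are unknown, and they may form a positive fraction, of order $M/R^2$, of all frequencies. Nothing is assumed about the size or the decay of their coefficients.

\subsection{Separation via Convex Minimization}

Given $f=\cC+\cT$ and $\mu>0$, we consider
\[
(\textsc{Sep})\qquad \min_{u\in BV(X)}\ \TV(u)+\mu\norm{f-u}_* .
\]
The minimizer is the purported cartoon, and the remainder is the purported texture. To admit also images with $\norm f_*=\infty$, we subtract a constant and understand (\textsc{Sep}) as the minimization of
\[
\Phi(u)=\TV(u)+\mu\sum_{m,n}\frac{|\ip{f-u}{g_{m,n}}|-|\ip{f}{g_{m,n}}|}{\jb n}.
\]
The sum converges absolutely, since $\norm u_*<\infty$ on $BV(X)$ by Lemma \ref{lem:sieve}. If $\norm f_*<\infty$, minimizers exist by the direct method, because splitting $u$ into high and low frequencies gives $\norm u_1\lesssim\TV(u)+\norm u_*$.

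\subsection{Exact Separation Result}

\begin{theorem}\label{theo:main}
There is an absolute constant $c\in(0,1)$ with the following property. Let $\cC$ be a piecewise constant cartoon, let $R\ge1/c$, and suppose that
\begin{enumerate}
\item[(i)] $M(K+LR)\le c^2R^2$, or
\item[(ii)] $\cC$ is curved and $M\le c_\Gamma R^{3/2}$, where $c_\Gamma>0$ depends only on $\Gamma$.
\end{enumerate}
Then there exist weights $\mu>0$ with
\begin{equation}\label{eq:mu}
(K+L)/c\le\mu\le cR^2/M .
\end{equation}
For each of them and for every $(M,R)$-texture $\cT$, the unique solution of {\rm(\textsc{Sep})} with $f=\cC+\cT$ is $u=\cC$.
\end{theorem}

No limit is taken and no energies are matched: the texture may be arbitrarily much stronger than the edges. Periodic patterns are a special case.

\begin{corollary}\label{coro:periodic}
Let $\cL_1,\dots,\cL_I$ be lattices whose dual lattices contain no nonzero vector shorter than $\rho$. Let $\cT=\sum_{i\le I}a_iP_i$ be a distribution on $X$, where $P_i$ is any real $\cL_i$-periodic distribution of mean zero and $a_i$ is a bounded real function with spectrum in the unit disc. There is an absolute $c'>0$ such that, if $\rho\ge1/c'$ and
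\[
I(K+L\rho)\le c'\rho^2,
\]
then {\rm(\textsc{Sep})} with $\mu=(K+L+1/I)/c$ recovers $\cC$ and $\cT$ exactly.
\end{corollary}

The lattices are unknown and may be incommensurable. In particular, $P_i$ may be any periodized cartoon with its mean removed.

Separation is also stable when both models hold only approximately.

\begin{theorem}\label{theo:stable}
Let $\cC_0$ be a piecewise constant cartoon which, together with $M$, $R$, and $\mu$, satisfies the hypotheses of Theorem \ref{theo:main}, and let $\Lambda$ be $(M,R)$-sparse. Let $f=\cC+\cT$ with any $\cC\in BV(X)$ and any real tempered distribution $\cT$, and put
\[
E=\mu^{-1}\TV(\cC-\cC_0)+\norm{\cT}_{\Lambda^c}.
\]
Then every $u$ with $\Phi(u)\le\Phi(\cC)$, and in particular every minimizer, satisfies
\[
\norm{u-\cC}_*\le4E,\qquad \norm{u-\cC}_2^2\lesssim E\,\big(\TV(\cC)+(1+\mu)E\big).
\]
\end{theorem}

The choice $\cC_0=0$ immediately gives the following.

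\begin{corollary}\label{coro:BV}
Let $R\ge1/c$, $M\le cR^2$, and $\mu=cR^2/M$. For every $\cC\in BV(X)$ and every $(M,R)$-texture, each minimizer satisfies
\[
\norm{u-\cC}_2\lesssim \frac{\sqrt M}{R}\,\TV(\cC).
\]
\end{corollary}

We next turn to warped textures, which are singled out in \cite{Kut} as a desirable extension of the model. As in the wave atoms of Demanet and Ying \cite{DY}, the window size is the square root of the wavelength.

\begin{corollary}\label{coro:warp}
Let $\cC$ be a regular cartoon on $\RR^2$, and let
\[
f_\lambda(x)=\cC(x)+a(x)P(\lambda\varphi(x)).
\]
Here $a\in C_c^\infty(\RR^2)$ is real, $P\in C^\infty(\RR^2/\ZZ^2)$ is real with mean zero, and $\varphi:\RR^2\to\RR^2$ is smooth with invertible differential on $\supp a$. Fix $\mu$ sufficiently large in terms of $\cC$. If $u_\lambda(\cdot/\sqrt\lambda)$ solves {\rm(\textsc{Sep})} for $f_\lambda(\cdot/\sqrt\lambda)$, then $\norm{u_\lambda-\cC}_2=O(\lambda^{-k})$ as $\lambda\to\infty$, for every $k$.
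\end{corollary}

\subsection{Limits of Separation}

Call a class of cartoons \emph{stably separable} from $(M,R)$-textures if there are a map $\Delta$, of any kind, and a constant $B$ such that
\begin{equation}\label{eq:stablysep}
\norm{\Delta(\cC+\cT)-\cC}_*\le B\norm{\cT}_{\Lambda^c}
\end{equation}
for all $\cC$ in the class, all real $\cT$ with $\norm\cT_*<\infty$, and all $(M,R)$-sparse $\Lambda$. By Theorem \ref{theo:stable}, the class defined by condition (i) is stably separable with $B=4$.

\begin{theorem}\label{theo:sharp}
Let $X=\RR^2/\ZZ^2$, let $R$ be sufficiently large, and let $M\le R^2$. There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] Some nonzero function is both a $(1,R)$-texture and a piecewise constant cartoon with $K+LR\le CR^2$.
\item[(b)] The class of cartoons with $M(K+LR)\le CR^2$ is not stably separable from $(M,R)$-textures. This remains true if $L$ is required to be arbitrarily small. For $M\le R$ it also remains true if instead $K\le CR^2/M^2$ is required.
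\item[(c)] There are a curved cartoon $\cC$, independent of $R$, and an $(M',R)$-texture $\cT$ with $M'\le CR^{3/2}$, such that $\cC$ does not solve {\rm(\textsc{Sep})} for any $\mu>0$.
\item[(d)] Some nonzero $(M,R)$-texture $\cT\in BV(X)$ satisfies $\norm\cT_2\ge C^{-1}\sqrt M R^{-1}\TV(\cT)$.
\end{enumerate}
\end{theorem}

By (b), condition (i) is optimal for all methods, and each of its two terms is needed. By (c), the exponent in (ii) is optimal for (\textsc{Sep}). The image in (d) can be read as pure cartoon or as pure texture, so no method improves the rate in Corollary \ref{coro:BV}.

\subsection{Interpretation}

A cartoon periodized with $R^2$ cells per window has $L\sim R$ and $K\sim R^2$, and as a texture it has $M\sim1$. Corollary \ref{coro:periodic} and Theorem \ref{theo:sharp}(a) therefore answer the question of \cite{Kut} as follows. \emph{A cartoon is exactly separable from every periodic pattern of period $1/R$ once its edge length and turning are smaller, by a constant factor, than those of an array of discs of that period. At that complexity, uniqueness is lost.} Condition (i) is thus an uncertainty principle between geometry and spectrum, in which periodized cartoons play the role of the Dirac comb in Donoho and Stark \cite{DS}.

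Two facts drive the proof. First, the normal $\nu$ extends to a vector field, a \emph{calibration}, whose divergence has Gabor coefficients $O(1/\jb n)$, even at corners and junctions. This converts total variation into an exact form of sparsity, which frame expansions of a cartoon do not provide. Second, a sparse frequency set captures only a fraction $M/R^2$ of the total variation of any function. The weight $1/\jb n$ is critical for both facts.

Several ingredients have earlier sources. Lemma \ref{lem:hardy} is a known Hardy inequality of Bourgain and Pe\l czy\'nski--Wojciechowski; see \cite{PW,Kol}. Obtaining exact $L^1$ recovery from a large sieve is an idea of Donoho and Logan \cite{DL}, developed for Gabor transforms in \cite{AS}. The concentration argument follows the pattern of \cite{DK}, and curvature was used in discrete uncertainty principles in \cite{IM}. Dual certificates for total variation appear in \cite{HW,DDP}, where a cartoon is recovered from linear measurements and no unknown second component is present. The TV--$L^1$ model can preserve or remove individual shapes exactly according to their scale \cite{CE}. We know of no earlier result on exact separation of a continuum cartoon from an unknown texture that covers its edges.

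\subsection{Extensions}

We indicate the scope of the results.
\begin{itemize}
\item \emph{Noise.} Noise can be counted as part of $\cT$ or of $\cC$ in Theorem \ref{theo:stable}.
\item \emph{Smooth pieces.} Exactness cannot hold for all piecewise smooth cartoons, since a smooth function can itself be a texture. For these cartoons we obtain the estimates of Theorem \ref{theo:stable}.
\item \emph{Sharp windows.} A pattern cut off along a curve is only approximately sparse, and we claim no exactness for it.
\item \emph{Other programs.} Our results concern total variation and not the curvelet program of \cite{Kut}. We also do not decide whether another method exceeds the exponent $3/2$ for curved cartoons.
\end{itemize}

\section{Calibration and Sparsity}\label{sec:sparsity}

Fix a smooth $\eta\ge0$ with compact support in $B(0,1)$ and integral $1$, and put $\eta_r=r^{-2}\eta(\cdot/r)$. In Sections \ref{sec:sparsity} and \ref{sec:coherence}, $\cC$ is a piecewise constant cartoon, $0<r\le1/100$, and
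\begin{equation}\label{eq:kappa}
\kappa=K+L/r .
\end{equation}
If $\cC$ is curved and $r\le r_\Gamma$, all statements hold also with
\begin{equation}\label{eq:kappacurved}
\kappa=C_\Gamma r^{-1/2},
\end{equation}
where $r_\Gamma,C_\Gamma>0$ depend only on $\Gamma$. When $\Gamma=\emptyset$, the fields and cutoffs constructed below are zero.

\subsection{Cartoon}

We begin with a decay estimate and a bound for the area near the edges.

\begin{lemma}\label{lem:decay}
Let $0<t\le1$, and let $b$ be smooth with $|\partial^\alpha b|\le t^{-|\alpha|}\beta$ for $|\alpha|\le5$, where $\int_{B(x,1)}\beta\le V$ for all $x$. Then, for scalar and vector valued $b$ respectively,
\[
|\ip{b\,g_{m',n'}}{g_{m,n}}|\lesssim V\jb{m-m'}^{-4}\jb{t(n-n')}^{-4},\qquad
|\ip{\dv b}{g_{m,n}}|\lesssim Vt^{-1}\jb{tn}^{-4}.
\]
\end{lemma}

\begin{proof}
The derivatives of $g(x-\frac{m'}2)\overline{g(x-\frac m2)}$ up to order four are $O(\jb{m-m'}^{-4}\jb{x-\frac m2}^{-3})$. Integrating by parts with $(1-t^2\Delta)^2$ gives the first bound. The second follows in the same way.
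\end{proof}

\begin{lemma}\label{lem:area}
For $0<t\le1/4$ and all $x$, we have $|\Gamma(t)\cap B(x,1)|\lesssim Lt+Kt^2$.
\end{lemma}

\begin{proof}
Let $\{y_i\}$ be a maximal $4t$-separated subset of $\Gamma\cap B(x,2)$. The discs $B(y_i,5t)$ cover the set in question, so it suffices to show that there are $O(K+L/t)$ such points.

If $\osc(y_i,t)>1/2$, then $\osc(\cdot,2t)>1/2$ on $B(y_i,t)$. These discs are disjoint, so there are $O(K)$ points of this kind.

Now let $y=y_i$ satisfy $\osc(y,t)\le1/2$, and let $e$ be a value of $\nu$ in $B=B(y,t)$. All values of $\nu$ in $B$ make an angle below $\pi/6$ with $e$. Hence $\cC$ is nondecreasing in $B$ along every direction within $\pi/4$ of $e$. Recall that $\cC$ is locally constant off the closed null set $\Gamma$. Since $y\in\supp D\cC$, there are $p,q\notin\Gamma$ arbitrarily close to $y$ with $\cC(p)<\cC(q)$. For $|\sigma|<t/4$ put $x_\pm=y+\sigma e^\perp\pm\frac t2e$. If the segment $[x_-,x_+]\subset B$ missed $\Gamma$, then $\cC$ would be constant on it, whereas monotonicity gives
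\[
\cC(x_-)\le\cC(p)<\cC(q)\le\cC(x_+).
\]
So the projection of $\Gamma\cap B$ along $e$ contains an interval of length $t/2$, and $\mathcal H^1(\Gamma\cap B)\ge t/2$. There are thus $O(L/t)$ points of the second kind.
\end{proof}

We next extend the normal to almost all of $X$. Fix a sequence dense in $\Gamma^*$. For $x\notin\Gamma$, let $\pi(x)$ be its first member within distance $2\dist(x,\Gamma)$ of $x$ in $X$, and put $\bar\nu(x)=\nu(\pi(x))$.

The following lemma is the only place where curvature is used. On the torus, Fourier transforms are integrals over one period, evaluated at $\xi\in N^{-1}\ZZ^2$.

\begin{lemma}\label{lem:curved}
Let $\cC$ be curved and $r\le r_\Gamma$. Let $\psi$ be even and supported in $[-10,10]$, with $|\psi|\le1$. If $F=a\,\psi(\dist(\cdot,\Gamma)/r)$ with $a=1$ or $a=\bar\nu$, then
\[
|\hat F(\xi)|\le C_\Gamma'\Big(r^2+r\jb\xi^{-1/2}\big(|\textstyle\int\psi|+r|\xi|\big)\Big).
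\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $\Gamma$. Parametrize each arc by arclength as $\gamma(s)$, with normal $\nu(s)\in C^1$. The arcs leave their common end points in different directions. Hence, outside discs of radius $O(r)$ about the end points, $\Gamma(10r)$ is the disjoint union of the tubes $x=\gamma(s)+t\nu(s)$, $|t|<10r$. There $\dist(x,\Gamma)=|t|$, the Jacobian is $1+O(r)$, and $\bar\nu(x)=\nu(s)+O(r)$. Therefore
\[
\hat F(\xi)=r\sum_{\gamma}\int a(s)\,\hat\psi(r\xi\cdot\nu(s))\,e^{-2\pi i\xi\cdot\gamma(s)}ds+O(r^2),
\]
with $a(s)=1$ or $a(s)=\nu(s)$. Since $\hat\psi'$ is bounded, the amplitude has supremum and total variation $O(|\int\psi|+r|\xi|)$.

For each unit vector $\theta$, an arc splits into boundedly many pieces on which either $|\theta\cdot\gamma''|$ is bounded below, or $\theta\cdot\gamma'$ is monotone with $|\theta\cdot\gamma'|$ bounded below. Van der Corput's lemma \cite[Ch.~VIII, \S1]{Ste} bounds the integral over each piece by $O(\jb\xi^{-1/2})$ times the sum of the supremum and the total variation of the amplitude.
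\end{proof}

We can now calibrate the edges.

\begin{proposition}\label{prop:calib}
There is an absolute constant $C_2$ such that, for all $h\in BV(X)$,
\[
\TV(\cC+h)-\TV(\cC)\ge|Dh|(X\setminus\Gamma(3r))-C_2\kappa\norm h_* .
\]
\end{proposition}

\begin{proof}
\emph{Construction.} For $j\ge0$ put
\[
r_j=4^{-j}r,\qquad \nu_j=\eta_{r_j}\star\bar\nu,\qquad \rho_j=\eta_{r_j}\star1_{\Gamma(2r_j)}.
\]
Then $|\nu_j|\le1$, $\rho_j=1$ on $\Gamma(r_j)$, and $\supp\rho_j\subset\Gamma(3r_j)$. In particular, $0\le\rho_{j+1}\le\rho_j\le1$. The smooth field
\[
z_J=\sum_{j=0}^{J-1}(\rho_j-\rho_{j+1})\nu_j+\rho_J\nu_J
\]
therefore satisfies $|z_J|\le1$, vanishes off $\Gamma(3r)$, and equals $\nu_J$ on $\Gamma$.

\emph{Divergence.} With $Z=1_{\Gamma(2r)}\bar\nu$, summation by parts gives $z_J=\eta_r\star Z+\sum_{j=0}^Jb_j$, where
\[
b_0=\rho_0\nu_0-\eta_r\star Z,\qquad b_j=\rho_j(\nu_j-\nu_{j-1})\quad(j\ge1).
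\]
The field $b_j$ is supported in $\Gamma(3r_j)$. For $x$ in this set, $b_j(x)$ and its derivatives depend on $\bar\nu$ only through its values on $B(x,4r_j)$, and these are values of $\nu$ in $B(x,18r_j)$. Moreover, $b_j$ does not change when a constant vector is subtracted from $\bar\nu$. Subtracting one of those values, we find
\[
|\partial^\alpha b_j(x)|\lesssim r_j^{-|\alpha|}\osc(x,18r_j),\qquad|\alpha|\le5 .
\]
By Lemma \ref{lem:decay} with $V\lesssim Kr_j^2$,
\[
\sum_{j\ge0}|\ip{\dv b_j}{g_{m,n}}|\lesssim K\sum_{j\ge0}r_j\jb{r_jn}^{-4}\lesssim\frac K{\jb n}.
\]
Next, $|\partial^\alpha(\eta_r\star Z)|\lesssim r^{-|\alpha|}1_{\Gamma(3r)}$. Lemmas \ref{lem:decay} and \ref{lem:area} yield
\[
|\ip{\dv(\eta_r\star Z)}{g_{m,n}}|\lesssim(L+Kr)\jb{rn}^{-4}\lesssim\frac{K+L/r}{\jb n}.
\]
In the curved case we use instead Plancherel's formula, the support of $\hat g$, and Lemma \ref{lem:curved} with $\psi=1_{(-2,2)}$. They bound the same coefficient by a constant times
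\[
C_\Gamma'\big(r\jb n^{1/2}+r^2\jb n\big)\jb{rn}^{-4}\lesssim\frac{C_\Gamma'r^{-1/2}}{\jb n}.
\]
In both cases $|\ip{\dv z_J}{g_{m,n}}|\lesssim\kappa/\jb n$, uniformly in $J$. The Gabor expansion of $\dv z_J$ converges boundedly and may be paired with $h\in L^1$. Hence
\begin{equation}\label{eq:dual}
\Big|\int z_J\cdot dDh\Big|=\Big|\int h\dv z_J\Big|\le C_2\kappa\norm h_* .
\end{equation}

\emph{Passage to the limit.} Suppose that $k$ points in a disc of radius $1/2$ satisfy $\osc(y,s)\ge\theta>0$ for all $s>0$. For small $s$ we have $\osc(\cdot,2s)\ge\theta$ on $k$ disjoint discs of radius $s$, so $k\pi\theta\le4K$. Thus $\osc(y,s)\to0$ as $s\to0$ for all but countably many $y$. The measure $|D\cC|$ has no atoms, and $|\nu_J(y)-\nu(y)|\le\osc(y,18r_J)$ on $\Gamma^*$. By dominated convergence, $\int z_J\cdot dD\cC\to\TV(\cC)$. Finally,
\[
\TV(\cC+h)\ge\int z_J\cdot dD\cC+\int z_J\cdot dDh+|Dh|(X\setminus\Gamma(3r)).
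\]
Apply \eqref{eq:dual} and let $J\to\infty$.
\end{proof}

\subsection{Texture}

We include a short proof of the Hardy inequality mentioned in the introduction.

\begin{lemma}\label{lem:hardy}
For real or complex $w\in BV(\RR^2)$, we have $\int|\hat w(\xi)|\,|\xi|^{-1}d\xi\lesssim\TV(w)$.
\end{lemma}

\begin{proof}
By the coarea formula it suffices to treat $w=1_G$, where $G$ has finite area and perimeter $P$. Let $I_j$ be the integral over $2^j\le|\xi|<2^{j+1}$. By Cauchy--Schwarz and Plancherel,
\[
I_j^2\lesssim\sum_{i=1,2}\norm{1_G(\cdot+2^{-j-2}e_i)-1_G}_2^2\lesssim2^{-j}P .
\]
By the isoperimetric inequality, also $I_j\lesssim2^j|G|\lesssim2^jP^2$. Summing the smaller of the two bounds over $j\in\ZZ$ gives $O(P)$.
\end{proof}

The next lemma is a large sieve inequality for functions of bounded variation.

\begin{lemma}\label{lem:sieve}
If $\Lambda$ is $(M,R)$-sparse, then for all $m$ and $\xi$,
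\begin{equation}\label{eq:count}
\sum_{n\in\Lambda_m}\frac1{|n|}\Big\langle\frac{n-\xi}R\Big\rangle^{-4}\lesssim\frac M{R+|\xi|},
\end{equation}
and for all $w\in BV(X)$,
\begin{equation}\label{eq:sieve}
\norm w_\Lambda\lesssim\frac M{R^2}\big(\TV(w)+R\norm w_1\big).
\end{equation}
In particular, $\norm w_*\lesssim\TV(w)+\norm w_1$.
\end{lemma}

\begin{proof}
Since $|n|\ge R$, we have $R+|\xi|\le2|n|+|n-\xi|\lesssim|n|\jb{(n-\xi)/R}$. Covering the plane by discs of radius $R$ gives $\sum_{n\in\Lambda_m}\jb{(n-\xi)/R}^{-3}\lesssim M$. This proves \eqref{eq:count}.

Let $v\in BV(\RR^2)$ be supported in a disc of radius $1/R$. It is unchanged by multiplication with a smooth bump at that scale, so
\[
|\hat v(n)|\lesssim R^{-2}\int|\hat v(\xi)|\jb{(n-\xi)/R}^{-4}d\xi .
\]
By \eqref{eq:count} and Lemma \ref{lem:hardy}, $\sum_{n\in\Lambda_m}|\hat v(n)|/|n|\lesssim MR^{-2}\TV(v)$. For general $v$, a smooth partition of unity at scale $1/R$ gives the same bound with $\TV(v)+R\norm v_1$ in place of $\TV(v)$. Apply this to $v=w\,\overline{g(\cdot-m/2)}$, for which $\hat v(n)=\ip w{g_{m,n}}$, and sum over $m$ to obtain \eqref{eq:sieve}. For the last claim take $R=1$ and $\Lambda_m=\ZZ^2\setminus\{0\}$, and bound the terms with $n=0$ by $\norm w_1$.
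\end{proof}

\section{Cluster Coherence}\label{sec:coherence}

Proposition \ref{prop:calib} controls the variation of $h$ only away from the edges. We now show that the part of $h$ near the edges cannot concentrate on a sparse set of Gabor elements.

\subsection{Interaction of Gabor Elements and Edges}

\begin{lemma}\label{lem:cutoff}
There is a smooth real function $\chi$ on $X$ with bounded derivatives such that $|\chi|\le1$, $|\nabla\chi|\lesssim1/r$, $\chi=1$ on $\Gamma(4r)$, and
\[
|\ip{\chi g_{m',n'}}{g_{m,n}}|\lesssim\kappa r^2\jb{m-m'}^{-4}\jb{r(n-n')}^{-4}.
\]
\end{lemma}

\begin{proof}
For \eqref{eq:kappa}, take $\chi=\eta_r\star1_{\Gamma(5r)}$. Then $|\partial^\alpha\chi|\lesssim r^{-|\alpha|}1_{\Gamma(6r)}$, and Lemmas \ref{lem:decay} and \ref{lem:area} apply.

For \eqref{eq:kappacurved}, we choose a cutoff whose mean across the edge vanishes:
\[
\chi=\eta_r\star\big(2\cdot1_{\Gamma(5r)}-1_{\Gamma(10r)}\big).
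\]
Its profile $\psi=2\cdot1_{(-5,5)}-1_{(-10,10)}$ has integral zero, so Lemma \ref{lem:curved} gives
\[
|\hat\chi(\xi)|\lesssim C_\Gamma'r^2\jb\xi^{1/2}|\hat\eta(r\xi)|\lesssim C_\Gamma'r^{3/2}\jb{r\xi}^{-4}.
\]
The Fourier transform of $\overline{g_{m',n'}}\,g_{m,n}$ is supported in $n-n'+[-2,2]^2$ and is $O(\jb{m-m'}^{-4})$. The claim follows from Plancherel's formula.
\end{proof}

\subsection{Cluster of Gabor Elements}

\begin{proposition}\label{prop:conc}
There is an absolute constant $C_1\ge1$ with the following property. If $\Lambda$ is $(M,R)$-sparse and $r=A/R$ with $A\ge1$, then for all $h\in BV(X)$,
\[
\norm h_\Lambda\le C_1\Big(\frac1A+A^2\frac{M\kappa}{R^2}\Big)\norm h_*+C_1A\frac M{R^2}\,|Dh|(X\setminus\Gamma(3r)).
\]
\end{proposition}

\begin{proof}
Put $w=h-\eta_r\star h$, and decompose
\[
h=\eta_r\star h+\chi w+(1-\chi)w .
\]

\emph{The smooth part.} By Plancherel's formula, $\ip{\eta_r\star g_{m',n'}}{g_{m,n}}$ vanishes unless $|n-n'|_\infty\le1$. On the support of $\hat g(\cdot-n)$, the derivatives of $\hat\eta(r\,\cdot)$ up to order four are $O(\jb{rn}^{-1})$. Integration by parts shows that the inner product is $O(\jb{rn}^{-1}\jb{m-m'}^{-4})$. Expanding $h$ in the frame, and using $|rn|\ge A$ on $\Lambda$, we obtain
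\[
\norm{\eta_r\star h}_\Lambda\lesssim A^{-1}\norm h_*,\qquad\norm w_*\lesssim\norm h_* .
\]

\emph{The part near the edges.} Expand $w$ in the frame, and apply Lemma \ref{lem:cutoff} and \eqref{eq:count}. Since $r\ge1/R$,
\begin{align*}
\norm{\chi w}_\Lambda
&\lesssim\kappa r^2\sum_{m',n'}|\ip w{g_{m',n'}}|\sum_{m\in\ZZ^2}\jb{m-m'}^{-4}\sum_{n\in\Lambda_m}\frac1{|n|}\Big\langle\frac{n-n'}R\Big\rangle^{-4}\\
&\lesssim\kappa r^2M\norm w_*\lesssim A^2\frac{M\kappa}{R^2}\norm h_* .
\end{align*}

\emph{The part away from the edges.} Both $1-\chi$ and $\nabla\chi$ vanish off $U=\{x:\dist(x,\Gamma)>4r\}$. The set $U'=U+B(0,r)$ is disjoint from $\Gamma(3r)$, and
\[
|Dw|(U)\le2|Dh|(U'),\qquad\norm w_{L^1(U)}\le r|Dh|(U').
\]
As $|\nabla\chi|\lesssim1/r\le R$, inequality \eqref{eq:sieve} gives
\[
\norm{(1-\chi)w}_\Lambda\lesssim\frac M{R^2}\big(|Dw|(U)+R\norm w_{L^1(U)}\big)\lesssim A\frac M{R^2}|Dh|(X\setminus\Gamma(3r)).
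\]
Adding the three estimates completes the proof.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:stable}}

Theorem \ref{theo:main} is the case $E=0$ of Theorem \ref{theo:stable}, so we use the notation of the latter. The quantities $\Gamma,K,L,\kappa$ now belong to $\cC_0$.

Fix $A=16C_1$ and put $r=A/R$. The constant $c$ will be small in terms of $C_1$ and $C_2$; in particular, $r\le Ac\le1/100$. In case (i) we use \eqref{eq:kappa}, so that $\kappa\le K+LR$. In case (ii) we use \eqref{eq:kappacurved}; since $M\ge1$, a small $c_\Gamma$ forces $r\le r_\Gamma$. In both cases, again with $c_\Gamma$ small,
\begin{equation}\label{eq:small}
M\kappa/R^2\le c^2\qquad\text{and}\qquad M(K+L)\le c^2R^2 .
\end{equation}
The second inequality shows that \eqref{eq:mu} can be satisfied.

Let $h\in BV(X)$, and set
\[
W=|Dh|(X\setminus\Gamma(3r)),\qquad t=2C_1A\mu M/R^2 .
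\]
By \eqref{eq:mu}, $t\le2C_1Ac\le1$. For small $c$, Proposition \ref{prop:conc} and \eqref{eq:small} give
\begin{equation}\label{eq:one}
2\mu\norm h_\Lambda\le\frac\mu4\norm h_*+tW .
\end{equation}
We apply Proposition \ref{prop:calib} twice: at scale $r$ with weight $t$, and at scale $1/100$, using \eqref{eq:kappa}, with weight $1-t$. Since $t\kappa\le2C_1Ac^2\mu$ and $K+100L\le100c\mu$, for small $c$ we get
\begin{equation}\label{eq:two}
\begin{split}
\TV(\cC_0+h)-\TV(\cC_0)&\ge tW-C_2(t\kappa+K+100L)\norm h_*\\
&\ge tW-\frac\mu4\norm h_* .
\end{split}
\end{equation}
Replacing $\cC_0$ by $\cC$ changes the left-hand side by at most $2\TV(\cC-\cC_0)$. The triangle inequality, applied separately on $\Lambda$ and on $\Lambda^c$, gives
\begin{equation}\label{eq:three}
\sum_{m,n}\frac{|\ip{\cT-h}{g_{m,n}}|-|\ip\cT{g_{m,n}}|}{\jb n}\ge\norm h_*-2\norm h_\Lambda-2\norm\cT_{\Lambda^c}.
\end{equation}
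Combining \eqref{eq:one}--\eqref{eq:three}, we arrive at
\[
\Phi(\cC+h)-\Phi(\cC)\ge\frac\mu2\norm h_*-2\mu E .
\]
If $E=0$, then $\cC$ is the unique minimizer. In general, $\Phi(\cC+h)\le\Phi(\cC)$ implies $\norm h_*\le4E$.

It remains to estimate the $L^2$ norm of such an $h$. From $\TV(\cC+h)\le\TV(\cC)+\mu\norm h_*$ we obtain $\TV(h)\le2\TV(\cC)+4\mu E$. Suppose that $|n_i|=|n|_\infty\ge2$. Dividing $\hat g_{m,n}$ by $2\pi i\xi_i$ shows that $g_{m,n}=\partial_iG$ with $|G(x)|\lesssim\jb n^{-1}\jb{x-m/2}^{-3}$. Hence $\jb n|\ip h{g_{m,n}}|\lesssim\TV(h)$. For $|n|_\infty\le1$, the same quantity is $O(\norm h_*)$. Consequently,
\[
4\norm h_2^2=\sum_{m,n}|\ip h{g_{m,n}}|^2\lesssim\norm h_*\big(\TV(h)+\norm h_*\big)\lesssim E\big(\TV(\cC)+(1+\mu)E\big).\qed
\]

\subsection{Proof of Corollary \ref{coro:periodic}}

The spectrum of $\cT$ lies within distance $1$ of $S=\bigcup_i\cL_i^*\setminus\{0\}$. Hence $\ip\cT{g_{m,n}}=0$ unless $\dist(n,S)<3$. Each dual lattice is $\rho$-separated, so it has $O(1)$ points in a disc of radius $\rho$. Thus $\cT$ is an $(M,R)$-texture with $R=\rho-3$ and $M\lesssim I$. For small $c'$, condition (i) holds, and $M(K+L+1/I)\le c^2R^2$. This gives \eqref{eq:mu}, and Theorem \ref{theo:main} applies. \qed

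\subsection{Proof of Corollary \ref{coro:warp}}

Constants here may depend on $\cC,a,P,\varphi$. Put $s=\sqrt\lambda$. The dilated cartoon $\cC(\cdot/s)$ has total variation $s\TV(\cC)$. Its turning is at most that of $\cC$, and its edge length is bounded uniformly for $s\ge1$. After modifying $\varphi$ away from $\supp a$, we may assume that its derivatives of each positive order are bounded. The dilated texture is
\[
\cT(y)=\sum_{k\ne0}\hat P(k)\,a(y/s)\,e^{2\pi is^2k\cdot\varphi(y/s)}.
\]
Let $d_m=\dist(\frac m2,s\supp a)$ and $\omega_{m,k}=sD\varphi(\frac m{2s})^Tk$. The phase $s^2k\cdot\varphi(y/s)-\omega_{m,k}\cdot y$ has gradient $O(|k||y-\frac m2|)$ and higher derivatives $O(|k|)$. Integration by parts gives, for every $j$,
\begin{equation}\label{eq:warp}
|\ip\cT{g_{m,n}}|\le C_j\sum_{k\ne0}|\hat P(k)|\,|k|^j\jb{n-\omega_{m,k}}^{-j}\jb{d_m}^{-j}.
\end{equation}

Let $\Lambda$ consist of all $(m,n)$ such that $d_m\le s^{1/5}$ and $|n-\omega_{m,k}|\le s^{1/5}$ for some $0<|k|\le s^{1/5}$. Since $D\varphi$ is invertible near $\supp a$, for large $s$ this set is $(M,R)$-sparse with $R\sim s$ and $M=O(s^{4/5})$. Hence (i) and \eqref{eq:mu} hold for large $s$.

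Off $\Lambda$, in each term of \eqref{eq:warp} one of $|k|$, $|n-\omega_{m,k}|$, $d_m$ exceeds $s^{1/5}$. Moreover, $\hat P$ decays rapidly and $\sum_m\jb{d_m}^{-3}=O(s^2)$. Therefore $\norm\cT_{\Lambda^c}=O(s^{-j})$ for every $j$. The claim follows from Theorem \ref{theo:stable} with $\cC_0=\cC(\cdot/s)$. \qed

\subsection{Proof of Theorem \ref{theo:sharp}}

On $\RR^2/\ZZ^2$ we have $|\ip h{g_{m,n}}|=|\hat h(n)|$, because $|\hat g(0)|=1$ and $\hat g$ vanishes at all other integer points. We use sets $\Lambda=\ZZ^2\times S$, for which
\[
\norm h_\Lambda=4\sum_{n\in S}\frac{|\hat h(n)|}{\jb n}.
\]

\subsubsection{Parts (a) and (b)}

For $p\in\mathbb N$ and $\eps\le1/(8p)$, let $\cC_\eps$ be the indicator function of the discs of radius $\eps$ centered at $p^{-1}\ZZ^2$. Its spectrum lies in $p\ZZ^2$, and $L\lesssim p^2\eps$. Also $K\lesssim p^2$. Indeed, for $r<\eps$ the oscillation is $O(r/\eps)$ on a set of area $O(p^2\eps r)$ per unit disc. For $r\ge\eps$ it is at most $2$, on a set of area $O(p^2r^2)$. Taking $p=\lfloor2R\rfloor+1$ and $\eps=1/(8p)$, and subtracting the mean, proves (a).

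For (b), suppose that \eqref{eq:stablysep} holds on a class containing $\cC$ and $\cC'$, and put $h=\cC-\cC'$. The decompositions $\cC+0$ and $\cC'+h$ of the same image give $\Delta(\cC)=\cC$ and
\begin{equation}\label{eq:nsp}
\norm h_*\le B\norm h_{\Lambda^c}.
\end{equation}
We contradict this in two ways.

First, let $p=\lfloor2R/\lfloor\sqrt M\rfloor\rfloor+1\lesssim R/\sqrt M$ and $S=p\ZZ^2\setminus B(0,R)$. Then $\Lambda$ is $(M,R)$-sparse. Take $\cC=\cC_\eps$ and $\cC'=0$, so that $MK\lesssim R^2$ and $L\to0$ as $\eps\to0$. For $n\in p\ZZ^2$, the numbers $\eps^{-2}|\hat h(n)|$ are bounded by $\pi p^2$ and converge to it. Thus $\eps^{-2}\norm h_{\Lambda^c}$ stays bounded, while $\eps^{-2}\norm h_*\to\infty$ by Fatou's lemma. This contradicts \eqref{eq:nsp}.

Second, let $M\le R$, $p=\lfloor2R/M\rfloor+1$, and $S=(p\ZZ\times\{0\})\setminus B(0,R)$. Again $\Lambda$ is $(M,R)$-sparse. Let $\cC$ be the indicator function of the stripes $\{px_1\bmod1<1/2\}$, and let $\cC'=\cC(\cdot-\eps e_1)$. Both have $L\lesssim p\lesssim R/M$ and $K\lesssim p^2$. The coefficients of $h$ vanish except at $n=(pk,0)$ with $k$ odd, where $\eps^{-1}|\hat h(n)|$ is bounded by $2p$ and converges to it. Since the harmonic series diverges, \eqref{eq:nsp} fails as before.

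\subsubsection{Part (c)}

Let $\cC=1_\Omega$, where $\Omega$ is a convex set inside $(-\frac12,\frac12)^2$ with smooth boundary of positive curvature, which coincides with $\{x_2<-x_1^2\}$ near the origin. Fix a nonzero $a\in C_c^\infty(-1,1)$ with $a\ge0$. For small $\eps$ and $\ell=\sqrt\eps$, let $\Omega_\pm$ be obtained by replacing the parabola by $x_2=-x_1^2\pm\eps a(x_1/\ell)$. Put
\[
h=\tfrac12(1_{\Omega_+}+1_{\Omega_-})-1_\Omega .
\]
Over $|x_1|\le\ell$, all three curves have slope $O(\ell)$ and hence length $2\ell+O(\ell^3)$. Therefore
\begin{equation}\label{eq:lens}
\TV(\cC+h)\le\TV(\cC)+O(\eps^{3/2}).
\end{equation}

We have $h(x)=-(\partial_2w)(x_1/\ell,x_2/\eps)$ for the fixed function
\[
w(y)=\tfrac12\big(a(y_1)-|y_2+y_1^2|\big)_+ .
\]
It follows that
\[
\frac{|\hat h(n)|}{\jb n}=2\pi\eps\,\frac{|n_2|}{\jb n}\cdot\eps\ell\,|\hat w(\ell n_1,\eps n_2)| .
\]
The identity $2(a-|t|)_+=|t+a|+|t-a|-2|t|$ shows that $\nabla w\in BV$. By Lemma \ref{lem:hardy}, $\hat w\in L^1$. Since $w$ has compact support, $\hat w$ is reproduced by convolution with a Schwartz function. Hence the suprema of $|\hat w|$ over the unit squares are summable, and the Riemann sums of $|\hat w|$ converge to the corresponding integrals.

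Choose $Q$ so large that $\Sigma=\{|\xi_1|\le Q,\ |\xi_2|\ge1/Q\}$ carries at least $3/4$ of $\norm{\hat w}_1$. Put $\eps=1/(QR)$ and $S=\{n:(\ell n_1,\eps n_2)\in\Sigma\}$. On $S$ we have $|n_2|\ge R$ and $|n_1|\le Q^{3/2}R^{1/2}$. Thus $\Lambda$ is $(M',R)$-sparse with $M'\lesssim R^{3/2}$, and $|n_2|/\jb n\to1$ uniformly on $S$. Consequently $\norm h_\Lambda-\norm h_{\Lambda^c}\ge c_1\eps$ for large $R$, with a fixed $c_1>0$.

Let $\cT$ have the Fourier coefficients $1_S\hat h$. It is a real $(M',R)$-texture. For $f=\cC+\cT$, inequality \eqref{eq:lens} gives
\[
\Phi(\cC+h)-\Phi(\cC)\le O(\eps^{3/2})-c_1\mu\eps ,
\]
which is negative once $\mu$ exceeds a fixed multiple of $\sqrt\eps$. On the other hand,
\[
\Phi(0)-\Phi(\cC)\le\mu\norm\cC_*-\TV(\cC),
\]
which is negative for $\mu<\TV(\cC)/\norm\cC_*$. For large $R$, these two ranges cover all $\mu>0$.

\subsubsection{Part (d)}

Let $q=\lfloor\sqrt M/4\rfloor+1$ and $p=\lceil2R\rceil+q$. Let $F$ be the product Fej\'er kernel with spectrum $\{|n|_\infty<q\}$, so that $\norm F_1=1$, $\norm{\nabla F}_1\lesssim q$, and $\norm F_2\gtrsim q$. Put $\cT(x)=F(x)\cos(2\pi px_1)$. Its spectrum consists of two squares outside $B(0,R)$, more than $2R$ apart, each containing $(2q-1)^2\le M$ points. Hence $\cT$ is an $(M,R)$-texture, with $\TV(\cT)\lesssim p+q\lesssim R$ and $\norm\cT_2\gtrsim\sqrt M$. \qed

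\end{document}
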